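\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\oct}{oct}

\title{\bfseries Tuza's Conjecture under\\ Weaker Edge-Count Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu(G)$ be the largest number of edge-disjoint triangles in a graph $G$, and let $\tau(G)$ be the smallest number of edges whose deletion destroys all triangles. Tuza conjectured that $\tau(G)\le2\nu(G)$. Liu and Zeng proved this for large $n$-vertex graphs with at least $n^2/4-cn$ edges when $c<2$. We extend the range to $c<3$; in fact $n^2/4-3n+C$ edges suffice, for an absolute constant $C$. We also prove the conjecture for large graphs with at least $n^2/4-n\sqrt{\nu(G)}/400$ edges. For each fixed $c$ this leaves only finitely many values of $\nu(G)$, and any larger exponent of $\nu(G)$ would imply the full conjecture.
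\end{abstract}

\section{Introduction}

We work with finite simple graphs. A \emph{triangle packing} of a graph $G$ is a set of triangles no two of which share an edge, and a \emph{triangle cover} is an edge set whose deletion leaves no triangle. Write $\nu(G)$ for the size of a largest packing and $\tau(G)$ for the size of a smallest cover. Clearly $\nu(G)\le\tau(G)\le3\nu(G)$. The following conjecture dates from 1981; see~\cite{Tuz90}.

\begin{conjecture}[Tuza]\label{conj:tuza}
For all graphs $G$, we have $\tau(G)\le2\nu(G)$.
\end{conjecture}

Equality holds for $K_4$ and $K_5$. Haxell~\cite{Hax99} lowered the trivial coefficient $3$ to $66/23$. After improvements by Yi~\cite{Yi26} and Wang~\cite{Wan26}, Vuong~\cite{Vuo26} has reached $8/3$. The conjecture is known for planar graphs~\cite{Tuz90}, $4$-colorable graphs~\cite{ABT12}, graphs of maximum average degree less than $7$~\cite{Pul15}, and graphs of treewidth at most $6$~\cite{BFG21}. For recent computer-assisted results on graphs of small degree, see~\cite{Gup26,Tsu26} and the references there.

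Among dense graphs, Tuza~\cite{Tuz90} settled those with $n$ vertices and at least $7n^2/16$ edges, and Chahua and Guti\'errez~\cite{CG25} treated several special classes. The theorems of Krivelevich~\cite{Kri95} and of Haxell and R\"odl~\cite{HR01} give $\tau(G)\le2\nu(G)+o(n^2)$. Baron and Kahn~\cite{BK16} showed that the coefficient $2$ cannot be lowered in this estimate.

The closest earlier work is by Liu and Zeng~\cite{LZ26}. For each fixed $c<2$, they proved Conjecture~\ref{conj:tuza} for all large graphs with $e(G)\ge n^2/4-cn$. They also observed that the same statement for all $c$ is equivalent to the conjecture. Our first theorem makes this equivalence exact for each range of $c$. Let $\oct(G)$, the \emph{odd cycle transversal number}, be the least number of vertices whose deletion makes $G$ bipartite.

\begin{theorem}\label{thm:equivalent}
For each integer $k\ge0$, the following are equivalent.
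\begin{enumerate}[label=\textup{(\roman*)}]
\item Conjecture~\ref{conj:tuza} holds for all graphs with $\oct(G)\le k$.
\item For some constant $C$, it holds for all $n$-vertex graphs with
\[
e(G)\ge\frac{n^2}{4}-\frac{k+1}{2}\,n+C.
\]
\item For some $c>k/2$, it holds for all sufficiently large $n$-vertex graphs with $e(G)\ge n^2/4-cn$.
\end{enumerate}
\end{theorem}

Liu and Zeng proved (i) for $k=3$. We prove it for $k=5$, which gives our main result.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that $\tau(G)\le2\nu(G)$ for every $n$-vertex graph $G$ with
\[
e(G)\ge\frac{n^2}{4}-3n+C.
\]
In particular, for each fixed $c<3$, Conjecture~\ref{conj:tuza} holds for all sufficiently large graphs with $e(G)\ge n^2/4-cn$.
\end{theorem}

The coefficient $c$ may also grow with the packing number.

\begin{theorem}\label{thm:growing}
There is a constant $n_0$ such that $\tau(G)\le2\nu(G)$ for every graph $G$ with $n\ge n_0$ vertices and
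\[
e(G)\ge\frac{n^2}{4}-\frac{n\sqrt{\nu(G)}}{400}.
\]
\end{theorem}

Thus for any $c>0$, even one depending on $n$, a large counterexample with at least $n^2/4-cn$ edges has $\nu(G)<(400c)^2$. We do not settle these remaining values of $\nu(G)$ for $c\ge3$, so the full conjecture stays open. By Theorem~\ref{thm:equivalent}, passing beyond $c=3$ is equivalent to proving it for $\oct(G)\le6$. The exponent $1/2$ in Theorem~\ref{thm:growing} cannot be raised without proving the whole conjecture.

\begin{proposition}\label{prop:exponent}
Let $\alpha,\delta>0$. If Conjecture~\ref{conj:tuza} holds for all sufficiently large $n$-vertex graphs with $e(G)\ge n^2/4-\alpha n\,\nu(G)^{1/2+\delta}$, then it holds for all graphs.
\end{proposition}

\begin{proof}
We use the construction of Behrend~\cite{Beh46} and Ruzsa and Szemer\'edi~\cite{RS78}. Let $F$ be a graph on $[h]$ containing a triangle, and fix $d$ with $(2-2/d)(1/2+\delta)>1$. For each $N$, some sphere contains a set $Y\subseteq[N]^d$ of size at least $N^{d-2}/d$. Define $G$ on $[h]\times[(h+1)N]^d$ by placing a copy of $F$ on the vertices $(i,z+iy)$, $i\in[h]$, for every $z\in[N]^d$ and $y\in Y$.

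An edge determines $z$ and $y$, so the copies are edge-disjoint. A triangle with first coordinates $i<j<l$ yields $y_1,y_2,y_3\in Y$ with $(j-i)y_1+(l-j)y_2=(l-i)y_3$. Strict convexity forces $y_1=y_2=y_3$, so the triangle lies in one copy. Hence $\nu(G)=t\nu(F)$ and $\tau(G)=t\tau(F)$, where $t=N^d|Y|=\Omega(n^{2-2/d})$. For large $N$ the required lower bound on $e(G)$ is negative. The hypothesis then applies to $G$ and gives $\tau(F)\le2\nu(F)$.
\end{proof}

Our treatment of quadratic $\nu(G)$ is that of~\cite{LZ26}, as is the plan of reducing to graphs with a small odd cycle transversal. The step from three vertices to five uses the characterization of the extremal hypergraphs for Ryser's conjecture by Haxell, Narins and Szab\'o~\cite{HNS18}, together with list edge coloring.

\medskip
\noindent\textbf{Notation.}
We put $[h]=\{1,\dots,h\}$. The symbols $e(G)$, $N_G(v)$, $d_G(v)$ and $G[U]$ denote the number of edges, a neighborhood, a degree and an induced subgraph. Deletion of vertices or edges is written with a minus sign. The numbers of edges inside $U$ and between $U$ and $W$ are $e_G(U)$ and $e_G(U,W)$. A \emph{counterexample} is a graph with $\tau>2\nu$. It is \emph{minimal} if no proper subgraph is a counterexample.

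\section{Key lemmas}\label{sec:key}

We begin with the results that we quote. A \emph{fractional triangle cover} is a map $f:E(G)\to[0,1]$ whose sum over each triangle is at least $1$. By duality, the least total weight of such a map equals the fractional packing number $\nu^*(G)$.

\begin{lemma}[Haxell--R\"odl~\cite{HR01}]\label{lem:HR}
Fix $\eta>0$. If $G$ has $n$ vertices and $n$ is large enough, then $\nu^*(G)\le\nu(G)+\eta n^2$.
\end{lemma}

\begin{lemma}[Haxell--Kohayakawa~\cite{HK98}]\label{lem:HK}
If $G$ is tripartite, then $\tau(G)\le1.956\,\nu(G)$.
\end{lemma}

\begin{lemma}[Galvin~\cite{Gal95}]\label{lem:Galvin}
If each edge of a bipartite graph of maximum degree at most $r$ has a list of at least $r$ colors, then the edges can be properly colored from their lists.
\end{lemma}

\begin{lemma}[Liu--Zeng~{\cite[Lemmas 2.4 and 2.5]{LZ26}}]\label{lem:LZ}
Let $G$ have $n$ vertices.
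\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $0<\beta<1/2$. If $M\subseteq E(G)$ contains at least two edges of every triangle and $|M|\ge\beta n^2$, then $\tau(G)\le|M|-\beta^3n^2/36$.
\item If an edge $e$ lies in more than $2\nu(G)$ triangles, then $\nu(G-e)=\nu(G)-1$.
\end{enumerate}
\end{lemma}

The inequality in the next theorem is Aharoni's. The structure in the case of equality is contained in Theorem~1.1 of the preprint version of~\cite{HNS18} and its definition of a home-base hypergraph.

\begin{theorem}[Aharoni~\cite{Aha01}; Haxell--Narins--Szab\'o~\cite{HNS18}]\label{thm:HNS}
Let $\mathcal H$ be a $3$-partite $3$-uniform hypergraph without repeated edges, with matching number $\nu$ and vertex cover number $\tau$. Then $\tau\le2\nu$. If $\tau=2\nu$, then $V(\mathcal H)$ has a partition into a set $W$ and the members of two families $\mathcal F,\mathcal R$, with $|\mathcal F|+|\mathcal R|=\nu$, such that:
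\begin{enumerate}[label=\textup{(\alph*)}]
\item each member of $\mathcal F$ induces a copy of the six-vertex hypergraph with edges $abc$, $ayz$, $xbz$, $xyc$;
\item each member of $\mathcal R$ has three vertices, and any two of them form an edge with a vertex of $W$;
\item each edge lies in a member of $\mathcal F$ or contains two vertices of a member of $\mathcal R$.
\end{enumerate}
\end{theorem}

For hypergraphs formed by the triangles of a graph, this structure is very rigid. That allows us to go one step beyond $4$-colorable graphs.

\begin{lemma}\label{lem:one-step}
Let $E_0\subseteq E(G)$ be empty, a single edge, or the edge set of a triangle. If $G-E_0$ is $4$-colorable, then $\tau(G)\le2\nu(G)$.
\end{lemma}

\begin{proof}
Color $H=G-E_0$ properly with the elements of $\mathbb Z_2^2$, and label each edge with the sum of the colors of its ends. Every triangle receives the three nonzero labels. So, as in~\cite{ABT12}, the triangles of $H$ form a $3$-partite hypergraph on $E(H)$, and $\tau(H)\le2\nu(H)$.

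We have $\tau(G)\le\tau(H)+|E_0|$, and $\nu(G)\ge\nu(H)+1$ if $E_0$ is a triangle. This proves the lemma unless $E_0\ne\varnothing$ and $\tau(H)=2\nu(H)$. In that case, take the partition from Theorem~\ref{thm:HNS}.

By (b), a member of $\mathcal R$ consists of three pairwise adjacent edges of $H$ that do not form a triangle. They are therefore $vx,vy,vz$, with $xy,yz,zx\in W$. The triangle $xyz$ then violates (c). Hence $\mathcal R$ is empty. A member of $\mathcal F$ consists of six edges carrying four triangles, with each edge in two of them, so it is the edge set of a $K_4$. Thus $H$ contains $\nu(H)$ edge-disjoint copies of $K_4$.

Let $V_0$ be the set of ends of the edges in $E_0$. It is independent in $H$, so each of these copies has a triangle avoiding $V_0$. Therefore $G-V_0$ has a packing of size $\nu(H)$.

Suppose that $E_0$ is one edge. If it lies in no triangle, then $\tau(G)=\tau(H)$. Otherwise $\nu(G)\ge\nu(H)+1$. In both cases we are done.

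Suppose that $E_0$ is the triangle $abc$. An \emph{apex} of one of its sides is a common neighbor of the ends of that side outside $V_0$. If two different sides have different apexes, then $\nu(G)\ge\nu(H)+2$, and we are done. Otherwise two edges cover all triangles meeting $E_0$. Indeed, if some side has no apex, take the other two sides. If every side has an apex, then all apexes are the same vertex $x$, and we take $ab$ and $cx$. Hence $\tau(G)\le\tau(H)+2\le2\nu(G)$.
\end{proof}

The next lemma uses Puleo's method of reducible sets~\cite{Pul15}. Part (b) is due to him, and part (a) adapts the crown reduction for vertex covers. We include the short proof.

\begin{lemma}\label{lem:link}
Let $v$ be a vertex of a minimal counterexample $G$, and let $H=G[N_G(v)]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every nonempty independent set $I$ of $H$ satisfies $|N_H(I)|>|I|$.
\item We have $d_G(v)\ge5$. If $d_G(v)=5$, then any three vertices of $H$ span at least two edges.
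\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a nonempty edge set $E_0$ contains $t$ edge-disjoint triangles, and that $2t$ edges cover all triangles meeting $E_0$. Then
\[
\tau(G)\le\tau(G-E_0)+2t\le2\nu(G-E_0)+2t\le2\nu(G),
\]
which is impossible. Note that a matching $M$ of $H$ gives $|M|$ edge-disjoint triangles through $v$.

Let $I$ be an inclusion-minimal set violating (a). There is a matching $M$ of $N_H(I)$ into $I$. This is clear if $|I|=1$. Otherwise minimality gives $|N_H(I)|=|I|$, and Hall's theorem applies. Let $E_0$ consist of $M$ and the edges from $v$ to $I\cup N_H(I)$. The triangles meeting $E_0$ are covered by $M$ and the $|M|$ edges from $v$ to $N_H(I)$, a contradiction.

Put $d=d_G(v)$, which is positive by minimality. By (a), independent sets of $H$ have fewer than $d/2$ vertices, so $d\ge3$. Suppose that (b) fails. If $d\le4$, then $H$ is complete, and we let $U$ be any two of its vertices. If $d=5$, then $H$ has no independent triple, and we let $U$ be a triple spanning exactly one edge. In each case the edge in $U$ extends to a matching $M$ of size $\lfloor d/2\rfloor=d-|U|$. Let $E_0$ consist of $M$ and all edges at $v$. The triangles meeting $E_0$ are covered by $M$ and the edges from $v$ to $V(H)\setminus U$, again a contradiction.
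\end{proof}

\begin{lemma}\label{lem:five}
If $\oct(G)\le5$, then $\tau(G)\le2\nu(G)$.
\end{lemma}

\begin{proof}
The hypothesis passes to subgraphs, so suppose that $G$ is a minimal counterexample. Let $S$ be a smallest vertex set for which $R=G-S$ is bipartite. Put $F=G[S]$ and $m=e(R)$.

We first determine $F$. By Lemma~\ref{lem:one-step}, it cannot be made bipartite by deleting at most one edge or the edges of one triangle. For this paragraph, add isolated vertices to $F$ until it has five. Whenever two vertices are nonadjacent, the other three must span exactly two edges. Suppose that $F\ne K_5$, let $u,v$ be nonadjacent, and let $awb$ be the path on the other vertices. The same observation for $a,b$ shows that $w$ is adjacent to $u$ and $v$. Consequently, if two vertices of $F-w$ are nonadjacent, so are the other two. As $F$ is neither complete nor bipartite, $F-w$ is a perfect matching or a $4$-cycle.

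Thus $|S|=5$, and $F$ is $K_5$, the wheel $W_4$ with four rim vertices, or the \emph{bowtie}, which consists of two triangles sharing one vertex. Each has two edge-disjoint triangles. Also $m\ge1$, since otherwise any vertex of $S$ could be moved to $R$.

For $x\in V(R)$, let $L(x)=N_G(x)\cap S$. The set $N_R(x)$ is independent, so Lemma~\ref{lem:link} gives
\begin{equation}\label{eq:degrees}
d_R(x)<|L(x)|\le5,\qquad d_R(x)+|L(x)|\ge5.
\end{equation}
Give each edge $xy$ of $R$ the list $L(x)\cap L(y)$. Every list has at least three elements. This is clear if $|L(x)|,|L(y)|\ge4$. If, say, $|L(x)|\le3$, then $|L(x)|=3$ and $d_R(x)=2$ by~\eqref{eq:degrees}. The two neighbors of $x$ in $R$ are nonadjacent, so by Lemma~\ref{lem:link}(b) both are adjacent to all of $L(x)$.

By a \emph{coloring} we mean a proper coloring of some of the edges of $R$ from their lists. An edge $xy$ of color $s$ gives the triangle $xys$, and these triangles form a packing that uses no edge of $F$. A color in $L(x)$ is \emph{free at $x$} if no edge at $x$ has it. If $s,t$ are free at $x$ and $st\in E(F)$, we call $xst$ a \emph{free triangle}. It can be added to the packing.

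Let $p$ be the largest number of edges in a coloring. By Lemma~\ref{lem:Galvin}, every subgraph of $R$ of maximum degree at most $3$ can be fully colored. By~\eqref{eq:degrees} and K\H{o}nig's edge coloring theorem, $R$ is a union of four matchings. Hence
\begin{equation}\label{eq:p}
p\ge\lceil 3m/4\rceil,\qquad\text{and so}\qquad 2p\ge m+2\quad\text{if }m\ge2.
\end{equation}
Keeping only the edges between $S$ and $V(R)$ shows that
\begin{equation}\label{eq:cover-one}
\tau(G)\le m+e(F).
\end{equation}
In each of the following cases we obtain the contradiction $\tau(G)\le2\nu(G)$.

\medskip
\noindent\textbf{Case 1: $F$ is the bowtie or $W_4$.}

Here $F$ is $3$-colorable, so $G-E(R)$ is $4$-colorable. Lemma~\ref{lem:one-step} therefore gives $m\ge2$. For the bowtie, \eqref{eq:p} and~\eqref{eq:cover-one} give $2\nu(G)\ge2p+4\ge m+6\ge\tau(G)$.

Let $F=W_4$, so that $\tau(G)\le m+8$. We are done if $2p\ge m+4$. Otherwise $m\le6$ by~\eqref{eq:p}, and either $m\le3$ or $p<m$. Every leaf $x$ of $R$ has $|L(x)|\ge4$, so $L(x)$ contains the ends of a rim edge $st$. We find a coloring of $p'$ edges, with $2p'\ge m+2$, in which such a triangle $xst$ is free.

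If $m\le3$, then $R$ has a leaf $x$. Color its edge avoiding $s$ and $t$, and color the other edges greedily. This gives $p'=m$. If $m\ge4$, then $p<m$, so $R$ has a vertex $y$ of degree $4$. At most two edges of $R$ miss $y$. Hence some neighbor $x$ of $y$ is a leaf, and $R-xy$ has maximum degree at most $3$. Coloring $R-xy$ gives $p'=m-1$.

The graph $W_4-st$ still has two edge-disjoint triangles. Therefore $2\nu(G)\ge2(p'+3)\ge m+8\ge\tau(G)$.

\medskip
\noindent\textbf{Case 2: $F=K_5$.}

Split $S$ into sets $S_1,S_2$ of sizes $2$ and $3$, and let $X,Y$ be the parts of $R$. Both cuts $(S_1\cup X,S_2\cup Y)$ and $(S_1\cup Y,S_2\cup X)$ contain all edges of $R$ and all but four edges of $F$. Every other edge lies in exactly one of them. Thus
\begin{equation}\label{eq:cover-two}
\tau(G)\le4+\frac12\sum_{x\in V(R)}|L(x)|.
\end{equation}
Any two edges of $K_5$ lie on a $4$-cycle, whose complement is a bowtie. So $F$ keeps two edge-disjoint triangles after any two edges are deleted. Fix a coloring of $p$ edges.

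Suppose first that $m\ge2$. If there are two edge-disjoint free triangles, then $2\nu(G)\ge2(p+4)\ge m+10\ge\tau(G)$. Assume that there are not. The ends of an uncolored edge would each have at least two free colors by~\eqref{eq:degrees}, and no common free color by the maximality of $p$. This would give two edge-disjoint free triangles. Hence $p=m$, and each $x$ has exactly $|L(x)|-d_R(x)$ free colors.

By our assumption, no vertex has four free colors, and the number $q$ of vertices with three is at most $1$. By~\eqref{eq:degrees}, a vertex with at most two free colors has $d_R(x)\ge2$, so $|L(x)|\le2d_R(x)$. A vertex with three has $d_R(x)\ge1$, so $|L(x)|\le2d_R(x)+2$. Now~\eqref{eq:cover-two} gives
\[
\tau(G)\le4+2m+q\le2(m+q+2)\le2\nu(G).
\]

Finally, suppose that $xy$ is the only edge of $R$. It is colored, and each of $x,y$ has at least three free colors. If $V(R)=\{x,y\}$, then $\tau(G)\le9$ by~\eqref{eq:cover-two}. The colored edge, a free triangle at each of $x$ and $y$, and two triangles of $F$ give $\nu(G)\ge5$. Otherwise $R$ has an isolated vertex $z$, and $S\cup\{z\}$ induces $K_6$ by~\eqref{eq:degrees}. Take a free triangle $xst$. The graph $K_6-st$ contains $K_{2,2,2}$, which decomposes into four triangles. So $\nu(G)\ge6$, while $\tau(G)\le11$ by~\eqref{eq:cover-one}.
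\end{proof}

Our last lemma converts odd cycle transversals into missing edges. Its proof is a weighted form of the maximum-degree proof of Mantel's theorem.

\begin{lemma}\label{lem:count}
Let $G$ have $n$ vertices, and let $T$ be a set of $h$ vertices containing every triangle of $G$. If $\oct(G[T])\ge k\ge0$, then
\[
e(G)\le\frac{n^2}{4}-\frac{kn}{2}+2h^2.
\]
\end{lemma}

\begin{proof}
Put $H=G-T$ and $r=n-h$. Since $k\le h$, the bound is trivial when $r=0$, so let $r\ge1$. For $u\in V(H)$, put $w(u)=|N_G(u)\cap T|$. No vertex of $H$ lies in a triangle. So if $uv\in E(H)$, then $N_G(u)\cap T$ and $N_G(v)\cap T$ are disjoint independent sets, and $w(u)+w(v)\le h-k$.

Choose $v\in V(H)$ with $d_G(v)$ as large as possible, and write $d=d_H(v)=r/2+z$. As $N_H(v)$ is independent,
\[
\begin{aligned}
e(G)-e_G(T)
&\le\sum_{u\in V(H)\setminus N_H(v)}d_G(u)+\sum_{u\in N_H(v)}w(u)\\
&\le(r-d)\bigl(d+w(v)\bigr)+d\bigl(h-k-w(v)\bigr)\\
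&=\frac{r^2}{4}+\frac{r(h-k)}{2}+z\bigl(h-k-2w(v)\bigr)-z^2.
\end{aligned}
\]
The last two terms total at most $h^2$, because $|h-k-2w(v)|\le2h$. The lemma now follows from $r^2/4+rh/2\le n^2/4$, $rk\ge nk-h^2$ and $e_G(T)\le h^2/2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

We prove Theorem~\ref{thm:growing} first and then deduce the other two.

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Let $n$ be large, and write $\nu=\nu(G)$ and $\tau=\tau(G)$. Put $\beta=10^{-8}$.

\medskip
\noindent\textbf{Case 1: $\nu\ge\beta n^2$.}

This is the argument of Case~1 in~\cite{LZ26}, written with integrals and a smaller threshold. Suppose that $\tau>2\nu$. Take an optimal fractional triangle cover $f$, and let $\phi(t)$ count the edges with $f(e)\ge t$. Then $\nu^*(G)=\int_0^1\phi$.

Let $0<s\le1/3$. Delete all edges of weight at least $(1-s)/2$. Then delete at most half of the edges with weight in $[s,(1-s)/2)$, so that the rest of these edges form a bipartite graph. A surviving triangle would have an edge of weight less than $s$, and hence total weight less than $1$. Therefore
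\[
2\tau\le\phi(s)+\phi\Bigl(\frac{1-s}{2}\Bigr).
\]
In particular $\phi(1/6)\ge\phi(1/3)\ge\tau$. Integrating over $s$ gives $2\tau/3\le\int_0^{1/3}\phi+2\int_{1/3}^{1/2}\phi$. Since $\phi$ is nonincreasing,
\[
2\nu^*(G)\ge\frac{2\tau}{3}+\int_0^{1/3}\phi+2\int_{1/2}^{2/3}\phi
\ge\frac{5\tau}{6}+\frac{\phi(1/6)}{6}+\frac{\phi(2/3)}{3}.
\]
Lemma~\ref{lem:HR} with $\eta=\beta^3/432$ now yields
\begin{equation}\label{eq:gap}
\bigl(\phi(1/6)-\tau\bigr)+2\phi(2/3)\le12\nu^*(G)-6\tau<\frac{\beta^3n^2}{36}.
\end{equation}

Let $M$ be the set of edges with weight in $[1/6,2/3)$. By~\eqref{eq:gap}, $|M|\ge\tau-\phi(2/3)\ge\beta n^2$. Once the edges of weight at least $2/3$ are deleted, every remaining triangle has at least two edges in $M$. So Lemma~\ref{lem:LZ}(a) and~\eqref{eq:gap} give
\[
\tau\le\phi(2/3)+|M|-\frac{\beta^3n^2}{36}=\phi(1/6)-\frac{\beta^3n^2}{36}<\tau,
\]
which is absurd.

\medskip
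\noindent\textbf{Case 2: $\nu<\beta n^2$.}

Now $\sqrt\nu<10^{-4}n$. Put $D=n\sqrt\nu/400+3\nu$, so that
\[
D\le0.0028\,n\sqrt\nu<3\cdot10^{-7}n^2.
\]
Deleting the edges of a maximum packing leaves a triangle-free graph $H$ with $e(H)\ge n^2/4-D$. As in~\cite{Fur15,LZ26}, let $V_1$ be the neighborhood of a vertex of maximum degree in $H$, and let $V_2$ be its complement. The set $V_1$ is independent in $H$, so
\[
e(H)+e_H(V_2)=\sum_{u\in V_2}d_H(u)\le|V_1||V_2|\le\frac{n^2}{4}.
\]
Hence $e_H(V_2)\le D$ and $e_H(V_1,V_2)\ge n^2/4-2D$. It follows that $|V_1|$ and $|V_2|$ are both within $\sqrt{2D}<n/1000$ of $n/2$.

Call a pair of vertices \emph{bad} if it is an edge of $G$ inside $V_1$ or $V_2$, or a nonedge of $G$ between them. There are at most $(D+3\nu)+2D\le4D$ bad pairs. Let $A$ be the set of vertices lying in more than $n/10$ bad pairs. Then
\begin{equation}\label{eq:A}
|A|\le\frac{80D}{n}\le\frac{\sqrt\nu}{4}<\frac{n}{1000}.
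\end{equation}
The sets $X=V_1\setminus A$ and $Y=V_2\setminus A$ each have more than $0.49n$ vertices. Let $I$ be the set of edges of $G$ inside $X$ or $Y$, so that $|I|\le4D$. Let $G_0$ be the tripartite graph obtained from $G$ by deleting $I$ and the edges inside $A$. We claim that
\begin{equation}\label{eq:extend}
\nu\ge\nu(G_0)+|I|.
\end{equation}

Start with a maximum packing of $G_0$. Each of its triangles has one vertex in $A$, so it uses at most $|A|$ edges between $X$ and $Y$ at any vertex. We take the edges of $I$ one at a time. For each, we add a triangle whose third vertex, its apex, lies in the opposite set of $X,Y$ and has so far been an apex fewer than $n/100$ times.

To see that this is always possible, fix $u\in X\cup Y$ and count the vertices $w$ in the opposite set for which $uw$ is absent or already used. Absent edges and triangles built on edges of $I$ at $u$ together account for at most $n/10$ of them, since $u\notin A$. The initial packing accounts for at most $|A|$, and triangles with apex $u$ for at most $2(n/100+1)$. The total is less than $0.13n$. Moreover, at most $100|I|/n<0.01n$ vertices have been an apex at least $n/100$ times. So fewer than $0.27n$ apexes are forbidden for the next edge. This proves~\eqref{eq:extend}.

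By Lemma~\ref{lem:HK}, \eqref{eq:A} and~\eqref{eq:extend},
\[
\tau\le\tau(G_0)+|I|+\frac{|A|^2}{2}
\le1.956\bigl(\nu(G_0)+|I|\bigr)+\frac{\nu}{32}\le2\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalent}]
Assume (i), and let $G$ be an $n$-vertex counterexample with $e(G)\ge n^2/4-(k+1)n/2$. By Theorem~\ref{thm:growing}, either $n<n_0$ or $\sqrt{\nu(G)}<200(k+1)$. Thus $\nu(G)\le\nu_0$ for a constant $\nu_0$ depending only on $k$.

As long as some edge of the current graph satisfies the hypothesis of Lemma~\ref{lem:LZ}(b), delete it. Each step lowers $\nu$ by one and $\tau$ by at most one. After at most $\nu_0$ steps we reach a counterexample $G'$ in which each edge lies in at most $2\nu_0$ triangles. Every triangle shares an edge with a maximum packing, so $G'$ has at most $6\nu_0^2$ triangles. They span a set $T$ of at most $18\nu_0^2$ vertices.

The graph $G'[T]$ is also a counterexample, so $\oct(G'[T])\ge k+1$ by (i). Lemma~\ref{lem:count} gives
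\[
e(G)\le e(G')+\nu_0\le\frac{n^2}{4}-\frac{k+1}{2}\,n+648\nu_0^4+\nu_0.
\]
Hence (ii) holds with $C=648\nu_0^4+\nu_0+1$.

Statement (ii) implies (iii) with $c=k/2+1/4$.

Finally, assume (iii). Let $F$ be a graph with a set $S$ of at most $k$ vertices such that $F-S$ is bipartite, with parts $X$ and $Y$. Add new vertices to enlarge these parts to sets $X'$ and $Y'$ of a common size $r$. Then add every edge between $X'$ and $Y'$ that has a new end. The neighborhood of each new vertex is independent, so the resulting graph $G$ has the same triangles as $F$. It has $n=2r+|S|$ vertices, and
\[
e(G)\ge r^2-|X||Y|\ge\frac{n^2}{4}-\frac{kn}{2}-|X||Y|\ge\frac{n^2}{4}-cn
\]
when $r$ is large. Therefore $\tau(F)=\tau(G)\le2\nu(G)=2\nu(F)$, which is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:five}, statement (i) of Theorem~\ref{thm:equivalent} holds for $k=5$. So does statement (ii).
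\end{proof}

\end{document}
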